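\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{problem}[equation]{Problem}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Gromov's Betti Number Conjecture for $G$-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for a non-negatively curved manifold with symmetry, the constant in Gromov's Betti number theorem depends only on the cohomogeneity, once the homology of the orbits is accounted for. As a consequence, in each cohomogeneity the rational Betti numbers of simply connected manifolds satisfy Gromov's conjectured bound in all but finitely many dimensions.
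\end{abstract}

\maketitle

By a theorem of Gromov \cite{Gr}, the total Betti number $b(M;\F)=\dim H_*(M;\F)$ of a closed non-negatively curved $n$-manifold is bounded in terms of $n$, for any field $\F$. His conjecture that the torus is extremal, i.e., that
\begin{equation*}
\tag{$*$}
b(M;\F)\le 2^n,
\end{equation*}
is open, and the bound of Abresch \cite{A} has the form $\exp(Cn^3)$. For simply connected $M$ and $\F=\Q$, the inequality $(*)$ would follow from the Bott conjecture that $M$ is rationally elliptic (cf.\ \cite{FHT}). This is the property whose behavior under the core and resolution constructions is asked about in \cite[Problem 2.13]{GS2}.

It is natural to approach both conjectures by assuming that a compact Lie group $G$ acts isometrically on $M$ with small cohomogeneity $k=\dim M/G$. Ellipticity is known for $k=1$ by \cite{GH} and for $k=2$ by \cite{GWY}. These proofs rest on a description of the possible orbit spaces, which is not available for general $k$. In positive curvature, Wilking \cite{W} treated every $k\ge1$: a simply connected $M$ with $n\ge 18(k+1)^2$ is homotopy equivalent to a rank one symmetric space. His argument uses strict positivity in an essential way.

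Here we prove Gromov's conjecture in a range of the same kind for non-negative curvature. We show that $(*)$ holds

\smallskip
\noindent $(a)$ over every field, if $G$ is simple and $n\ge Ck^3$ (Theorem \ref{t:simple}),

\noindent $(b)$ over $\Q$, if $G$ is semisimple and $n\ge 128k^3$ (Theorem \ref{t:ss}),

\noindent $(c)$ over $\Q$, if $G$ is arbitrary, $\pi_1(M)$ is finite and $n\ge n_0(k)$ (Theorem \ref{t:gen}).
\smallskip

\noindent Here $k\ge 1$, and $C$ is a universal constant. In $(b)$ and $(c)$ we actually bound $b(M;\Q)$ by $2^{n/2}$ times a constant depending only on $k$, and this rate of growth is optimal.

A $G$-manifold shares its orbit space with its core and its resolution \cite{GS2}. This suggests separating the contribution of the orbit space to the topology from that of the orbits, which we do in Theorem \ref{t:main}. The method there is Gromov's critical point argument, with Abresch's idea of using almost orthogonal directions (cf.\ \cite{Gr,A,C}). It was carried over to the Betti numbers of Alexandrov spaces by Koh \cite{K}. The point here is to run it on $M/G$ while measuring homology in $M$, so that $\dim M$ never enters the count. Our results fall short of both conjectures. In particular, we do not prove ellipticity in any new case.

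\section{A bound in terms of the cohomogeneity}

Throughout, $M$ is a closed connected Riemannian $n$-manifold with $\sec M\ge0$, and $G$ is a compact Lie group acting isometrically on $M$ with cohomogeneity $k\ge1$. With the orbital metric, $X=M/G$ is an Alexandrov space of non-negative curvature. We will use the following standard facts (cf.\ \cite{BGP}). The covering dimension of $X$ is $k$. The Toponogov and Bishop--Gromov comparison theorems hold in $X$, the latter with exponent $k$. Each space of directions of $X$ admits a distance non-decreasing map into the unit sphere $S^{k-1}$. In particular, for $s\le r$, an $s$-separated subset of an open ball $B(p,r)\subset X$ has at most $(6r/s)^k$ points.

A point $q\ne p$ in $X$ is \textit{critical} for $p$ if every direction at $q$ makes an angle at most $\pi/2$ with some minimal geodesic from $q$ to $p$. In this case we call the distance $|pq|$ a \textit{critical value} for $p$. Suppose there is no critical value for $p$ in $[r_1,r_2]$. Then, by the equivariant isotopy lemma (cf.\ \cite{GS1}), the inclusion of the preimage of $B(p,r_1)$ in $M$ into that of $B(p,r_2)$ is a $G$-homotopy equivalence.

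\begin{lemma}
\label{l:crit}
If $t_1,\dots,t_N$ are critical values for $p\in X$ with $t_{j+1}\le t_j/2k$ for all $j$, then $N\le 4k$.
\end{lemma}

\begin{proof}
Join $p$ by minimal geodesics to critical points $q_j$ at distance $t_j$. For $i<j$, let $\theta$ be the angle between the geodesics to $q_i$ and $q_j$. Comparison at $q_j$ and at $p$ gives
\[
t_i^2\le t_j^2+|q_iq_j|^2,\qquad |q_iq_j|^2\le t_i^2+t_j^2-2t_it_j\cos\theta .
\]
Hence $\cos\theta\le t_j/t_i\le\alpha:=1/2k$. There are therefore $N$ unit vectors in $\mathbb R^k$ whose Gram matrix satisfies $g_{ij}\le\alpha$ for $i\ne j$. This matrix is positive semidefinite, of rank at most $k$ and trace $N$. Thus $\sum g_{ij}\ge0$ and $\sum g_{ij}^2\ge N^2/k$, and so
\[
2N\ \ge\ \sum_{i,j}(g_{ij}+1)(g_{ij}-\alpha)\ \ge\ \frac{N^2}{k}-\alpha N^2=\frac{N^2}{2k}. \qedhere
\]
\end{proof}

For later use we work in slightly greater generality. Fix a closed smooth $G$-manifold $E$, a field $\F$ and an integer $d\ge0$, and let
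\[
Y=(M\times E)/G\longrightarrow X
\]
be the natural projection. For $E=G$ this is the orbit map of $M$. Write $Y_U$ for the preimage of $U\subset X$, and set $h(U)=\bigoplus_{j\le d}H_j(Y_U;\F)$. The sum of the Betti numbers in degrees at most $d$ will be denoted by $b_{\le d}$. We define the \textit{content} of a ball by
\[
c(p,r)=\rk\bigl(h(B(p,r))\to h(B(p,6r))\bigr).
\]

The following covering lemma is the place where $k$ replaces $n$.

\begin{lemma}
\label{l:cover}
For any $p\in X$ and $r>0$ there are $p'\in B(p,r)$ and $0<r'\le r/60k$ such that $c(p,r)\le e^{11k^2}c(p',r')$.
\end{lemma}

\begin{proof}
Let $s=10^{-k}r/60k$, and choose a maximal $s$-separated set $\{z_i\}$ in $B=B(p,r)$. Since $X$ has covering dimension $k$, there are open sets $V_i\subset B\cap B(z_i,s)$ which cover $B$ with multiplicity at most $k+1$. Let $\mathcal N$ be the nerve of this cover. Its dimension is at most $k$, and any two vertices of a simplex are within distance $2s$ of each other. The number of simplices is therefore at most
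\[
(6r/s)^k\,12^{k^2}=(360k)^k\,120^{k^2}\le e^{11k^2}.
\]

For a simplex $I\in\mathcal N$ and $0\le a\le k+1$, set $W_I^a=\bigcap_{i\in I}B(z_i,10^as)$. Let $C^a$ be the total complex of the \v Cech double complex whose $j$-th column is
\[
C^a_j=\bigoplus_{I\in\mathcal N,\ \dim I=j}C_*(Y_{W_I^a};\F),\qquad 0\le j\le k .
\]
The corresponding complex for the sets $\bigcap_{i\in I}V_i$ computes $H_*(Y_B;\F)$ and maps to $C^0$. Moreover, $C^{k+1}$ maps by augmentation to the chains on $Y_{B(p,6r)}$. Thus $c(p,r)\le\rk(C^0\to C^{k+1})$. Here and below, the rank of a chain map means the rank of the induced map on homology in degrees at most $d$.

Let $F_j^a\subset C^a$ be the subcomplex formed by the columns $0,\dots,j$, with $F_{-1}^a=0$. If a homology class of $F_j^a$ maps to zero in the quotient $C_j^{a+1}$, then its image in $F_j^{a+1}$ comes from $F_{j-1}^{a+1}$. Hence
\[
\rk(F_j^a\to F_j^{k+1})\le \rk(C_j^a\to C_j^{a+1})+\rk(F_{j-1}^{a+1}\to F_{j-1}^{k+1}).
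\]
Applying this with $a=k-j$ for $j=k,\dots,0$, we obtain
\[
c(p,r)\le\sum_{I\in\mathcal N}\rk\bigl(h(W_I^{a})\to h(W_I^{a+1})\bigr),\qquad a=k-\dim I .
\]
For any $i\in I$ we have
\[
W_I^a\subset B(z_i,10^as)\subset B(z_i,6\cdot10^as)\subset W_I^{a+1}.
\]
So the summand belonging to $I$ is at most $c(z_i,10^as)$, and $10^as\le r/60k$. We choose $(p',r')$ among these finitely many pairs so that the content is largest.
\end{proof}

We can now prove the main estimate.

\begin{theorem}
\label{t:main}
For any $E$, $\F$ and $d$ as above,
\[
b_{\le d}\bigl((M\times E)/G;\F\bigr)\le e^{44k^3}\max_{x\in M}\,b_{\le d}(E/G_x;\F).
\]
In particular, $b(M;\F)\le e^{44k^3}\max_{x\in M}b(G/G_x;\F)$.
\end{theorem}

\begin{proof}
Choose any $p_0\in X$ and $r_0>\operatorname{diam}X$, so that $c(p_0,r_0)=b_{\le d}(Y;\F)$. Given $(p_j,r_j)=(p,r)$, we define the next pair in one of two ways.

Suppose first that some $q\in B(p,2r)$ has no critical value in $[r/10,3r]$. Then we set $(p_{j+1},r_{j+1})=(q,r/10)$. Since $B(p,r)\subset B(q,3r)\subset B(p,6r)$, the isotopy lemma gives
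\[
c(p,r)\le\dim h(B(q,3r))=c(q,r/10).
\]
Otherwise, every point of $B(p,2r)$ has a critical value in $[r/10,3r]$. We then let $(p_{j+1},r_{j+1})$ be the pair given by Lemma \ref{l:cover}, and call $j$ a \textit{covering step}.

In both cases $r_{j+1}\le r_j/10$ and $|p_jp_{j+1}|\le2r_j$. So the $p_j$ converge to a point $p_\infty$, and $|p_jp_\infty|\le\frac{20}{9}r_j$. If $j$ is a covering step, we have the better estimate
\[
|p_jp_\infty|\le r_j+\tfrac{20}{9}r_{j+1}<2r_j ,
\]
and hence $p_\infty$ has a critical value $t_j\in[r_j/10,3r_j]$. For two covering steps $i<j$ we get
\[
t_j\le 3r_j\le r_i/20k\le t_i/2k .
\]
By Lemma \ref{l:crit} there are at most $4k$ covering steps. Therefore
\[
b_{\le d}(Y;\F)\le e^{44k^3}c(p_j,r_j)\quad\text{for all } j .
\]

Finally, let $Gx$ be the orbit $p_\infty$, and set $U_j=B(p_\infty,\frac{29}{9}r_j)$. Then
\[
B(p_j,r_j)\subset U_j\subset B(p_j,6r_j).
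\]
For large $j$, the preimage of $U_j$ in $M$ is an invariant tubular neighborhood of $Gx$. Thus $Y_{U_j}$ is homotopy equivalent to $(Gx\times E)/G=E/G_x$, and $c(p_j,r_j)\le b_{\le d}(E/G_x;\F)$. The last claim is the case $E=G$, $d=n$.
\end{proof}

\begin{remark}
\label{r:orbit}
The curvature assumption was used only through $X$. Theorem \ref{t:main} and all results below therefore hold whenever the orbit space is non-negatively curved. Since the core and the resolution of \cite{GS2} have the same orbit space as $M$, they satisfy the same estimate, in terms of their own orbits.
\end{remark}

\section{Gromov's conjecture}

From now on $G$ is connected. We do not require the action to be effective, so we may assume that $G$ is the product of a torus and a simply connected group.

It remains to bound the homology of the orbits. The inequality $(*)$ for homogeneous spaces would not be enough, since we need room to absorb the constant in Theorem \ref{t:main}. Over $\Q$, this room is provided by the following consequence of the theory of elliptic spaces.

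\begin{lemma}
\label{l:hom}
Let $N=G/K$ and $m=b_1(N;\Q)$. Then $b(N;\Q)\le2^{(\dim N+m)/2}$.
\end{lemma}

\begin{proof}
The number $m$ is the codimension of the image of $K$ in the torus $G/[G,G]$. Replacing $K$ by its identity component does not change $m$ and does not decrease $b(N;\Q)$, so we assume that $K$ is connected.

The minimal model of $N$ is then pure (cf.\ \cite[\S\S 15, 32]{FHT}). It is the tensor product of an exterior algebra on $m$ closed generators of degree one with
\[
\Q[x_1,\dots,x_q]\otimes\Lambda(y_1,\dots,y_r),\qquad dx_i=0,\quad dy_j=f_j(x).
\]
Here $r\ge q$, and the origin is the only common complex zero of the $f_j$. Write $\deg x_i=2u_i$ and $\deg y_j=2v_j-1\ge3$, with both sequences non-increasing. Then $v_i\ge2u_i$ for $i\le q$ by \cite{FH}, and
\[
\dim N-m=2\sum_{i\le q}(v_i-u_i)+\sum_{j>q}(2v_j-1).
\]

The origin is an isolated common zero of $q$ generic linear combinations of the $f_j$. After row reduction, these have the form $g_i=f_i+\sum_{j>q}c_{ij}f_j$ for $i\le q$. They form a regular sequence in the local ring $\mathcal O$ at the origin. Substituting $x_i=z_i^{u_i}$ and applying B\'ezout's theorem gives
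\[
\dim\mathcal O/(g_1,\dots,g_q)\le\prod_{i\le q}v_i/u_i .
\]

The cohomology of the second factor of the model is the Koszul homology of $f_1,\dots,f_r$. It is supported at the origin, so it equals the Koszul homology of $f_{q+1},\dots,f_r$ over $\mathcal O/(g_1,\dots,g_q)$. Hence
\[
b(N;\Q)\le2^m\,2^{r-q}\prod_{i\le q}v_i/u_i .
\]
The claim follows, because $v_i/u_i\le1+v_i-u_i\le2^{v_i-u_i}$ for $i\le q$, and $2\le2^{(2v_j-1)/2}$ for $j>q$.
\end{proof}

If $G$ is semisimple, then $m=0$ for every orbit. Since $e^{44}<2^{64}$, we obtain

\begin{theorem}
\label{t:ss}
If $G$ is semisimple, then $b(M;\Q)\le e^{44k^3}2^{n/2}$. In particular, $b(M;\Q)\le2^n$ whenever $n\ge128k^3$.
\end{theorem}

In general the orbits may have large torus factors, and then Lemma \ref{l:hom} leaves no room. When $\pi_1(M)$ is finite, a second application of Theorem \ref{t:main} rules this out.

\begin{theorem}
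\label{t:gen}
For each $k$ there is a constant $C(k)$ such that $b(M;\Q)\le C(k)\,2^{n/2}$ whenever $\pi_1(M)$ is finite. In particular, in each cohomogeneity, $b(M;\Q)\le2^n$ holds for such manifolds in all but finitely many dimensions.
\end{theorem}

\begin{proof}
Passing to the universal cover, and lifting the action to a finite cover of $G$, we may assume that $M$ is simply connected. Let $H$ be a principal isotropy group. Let $L$ be the connected normal subgroup generated by $[G,G]$ and the identity component of $H$, and set $T=G/L$. This is a torus, say of dimension $m$, and every orbit has first Betti number at most $m$. By Theorem \ref{t:main} and Lemma \ref{l:hom}, it suffices to bound $m$ in terms of $k$.

Let $T_x$ be the image of $G_x$ in $T$. The slice representation of $G_x$ has cohomogeneity $k$, and its principal isotropy group is conjugate to $H$. Therefore $\rk G_x-\rk H\le k$ (cf.\ \cite[IV.5]{Br}). Since $H$ has finite image in $T$, it follows that $\dim T_x\le k$.

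Let $T$ act freely on $E=(S^5)^m$ by the product of the Hopf actions, and let $G$ act on $E$ through $T$. As $E$ is $4$-connected,
\[
b_{\le2}(E/G_x;\Q)=b_{\le2}(BT_x;\Q)=1+\dim T_x\le1+k .
\]
On the other hand, $M/L$ is simply connected, because $L$ is connected. Thus $Y=(M\times E)/G$ is the base of a principal $T$-bundle with simply connected total space $M/L\times E$. This implies $b_2(Y;\Q)\ge m$, and Theorem \ref{t:main} gives $m\le(k+1)e^{44k^3}$.
\end{proof}

We now turn to arbitrary fields. Here disconnected isotropy groups can contribute, and we need a different estimate for the orbits.

\begin{lemma}
\label{l:p}
Let $K$ be a closed subgroup of a compact connected Lie group of rank $\rho$. If $K$ acts smoothly and freely on a closed manifold $V$ with $\dim V/K\le n$, then for any field $\F$,
\[
b(V/K;\F)\le\binom{n+3\rho}{3\rho}\,b(V;\F).
\]
\end{lemma}

\begin{proof}
It suffices to treat the prime fields $\F=\F_p$, since for large $p$ the Betti numbers involved are the rational ones. Let $P\subset K$ be the preimage of a Sylow $p$-subgroup of the Weyl group of $K$ in the normalizer of a maximal torus. Then $\chi(K/P)$ is prime to $p$. By the transfer \cite{BG}, $H^*(V/K;\F_p)$ injects into $H^*(V/P;\F_p)$.

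The group $P$ is $p$-toral, so it normalizes a maximal torus $T^\rho$ of the ambient group. Now $P\cap T^\rho$ is a product of at most $\rho$ circles and cyclic groups. The quotient of $P$ by this subgroup is a $p$-subgroup of $GL(\rho,\Z)$, and by Minkowski's bound its order is at most $p^{2\rho}$. Thus $P$ has a subnormal series with at most $3\rho$ factors, each a circle or a cyclic $p$-group.

The classifying space of each factor has mod $p$ Poincar\'e series at most $(1-t)^{-1}$, coefficient by coefficient. Moreover, finite $p$-groups act unipotently on $\F_p$-vector spaces. The Serre spectral sequence therefore bounds the Poincar\'e series of $BP$ by $(1-t)^{-3\rho}$. Applied to $V\to V/P\to BP$, it then gives
\[
b_{\le n}(V/P;\F_p)\le\binom{n+3\rho}{3\rho}\,b(V;\F_p). \qedhere
\]
\end{proof}

\begin{theorem}
\label{t:simple}
For each $\epsilon>0$ there are $\delta>0$ and $n_\epsilon$ such that
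\[
b(M;\F)\le e^{44k^3+\epsilon n}\quad\text{for every field }\F,
\]
provided either

\noindent $(a)$ $\rk G\le\delta n$, or

\noindent $(b)$ $G$ is simple and $n\ge n_\epsilon$.

\noindent In particular, there is a universal constant $C$ such that $(*)$ holds over every field if $G$ is simple and $n\ge Ck^3$.
\end{theorem}

\begin{proof}
Let $\rho=\rk G$. By the known cohomology of the simply connected simple groups, $b(G;\F)\le A^\rho$ for a universal constant $A$. Lemma \ref{l:p} with $V=G$ then bounds the total Betti number of every orbit by $A^\rho\binom{n+3\rho}{3\rho}$. This is at most $e^{\epsilon n}$ if $\rho\le\delta n$ and $\delta$ is small enough. Case $(a)$ now follows from Theorem \ref{t:main}.

In case $(b)$ we may assume that $\rho>\delta n$. For large $n$, the group $G=G_l$ is then one of $Spin(l)$, $SU(l)$ or $Sp(l)$, and every isotropy group $K$ has codimension at most $l/\delta$. We use the description of large subgroups of the classical groups in \cite{HH}. For large $l$, it shows that, up to conjugation, $K$ contains a standard subgroup $G_{l-j}$ as a normal subgroup, with $j$ bounded in terms of $\delta$.

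Thus $G/K$ is the quotient of the Stiefel manifold $V=G_l/G_{l-j}$ by a free action of $K/G_{l-j}$. The latter is a subgroup of $O(j)\subset SO(j+1)$, of $U(j)$ or of $Sp(j)$, respectively. Since $b(V;\F)\le2^j$, Lemma \ref{l:p} gives
\[
b(G/K;\F)\le2^j\binom{n+3j}{3j}.
\]
This is at most $e^{\epsilon n}$ for large $n$, and Theorem \ref{t:main} applies again. For the last claim, take $\epsilon=\frac12\log2$ and $C=\max(128,n_\epsilon)$.
\end{proof}

\begin{example}
\label{e:sharp}
The group $SO(3)^m$ acts on $M=(S^2)^m\times S^k$ with cohomogeneity $k$, and $b(M;\Q)=2^{1-k/2}\,2^{n/2}$. Taking $k\ge2$, so that $M$ is simply connected, we see that the rate $2^{n/2}$ in Theorems \ref{t:ss} and \ref{t:gen} cannot be improved.
\end{example}

The dependence on $k$ is another matter. For any closed non-negatively curved $k$-manifold $B$ and any $l\ge 4$, the simple group $SO(l+1)$ acts on $B\times S^l$ with cohomogeneity $k$. A proof of $(*)$ in a linear range $n\ge Ck$ would therefore give a singly exponential Betti number bound without any symmetry. The same example shows that ellipticity in cohomogeneity $k$, even for very large $n$, includes the Bott conjecture in dimension $k$. This leaves the following

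\begin{problem}
Can the constant $e^{44k^3}$ in the estimate for $b(M;\F)$ in Theorem \ref{t:main} be replaced by $C^k$, for a universal constant $C$?
\end{problem}

\end{document}
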